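\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\dv}{div}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title[Seshadri constants on minimal elliptic surfaces]{Arbitrarily small Seshadri constants on minimal elliptic surfaces}
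\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szemberg asked whether the Seshadri constant of an ample line bundle on a minimal surface $X$ can be smaller than $1/(2+|K_X^2|^{1/4})$. We show that it can, and that no positive function of $K_X^2$ is a lower bound: every positive rational number is a Seshadri constant on a minimal elliptic surface, where $K_X^2=0$. Moreover, every non-isotrivial elliptic surface acquires arbitrarily small Seshadri constants after base change. The proof uses automorphisms of a Kummer surface to produce smooth rational curves with high order of contact along a fiber, and a ramified base change to turn that contact into multiplicity.
\end{abstract}

\maketitle

\section*{Statement of Results}

Let $L$ be an ample line bundle on a smooth complex projective surface $X$. Following Demailly \cite{Dem}, the local positivity of $L$ at a point $x$ is measured by the Seshadri constant
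\[\eps(L,x):=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},\]
where $C$ runs over the irreducible curves through $x$. It is at least $1$ if $L$ is very ample, and at most points the same holds for any ample $L$ \cite{EL}:

\begin{theorem*}[Ein--Lazarsfeld]
We have $\eps(L,x)\geq1$ for all but countably many $x\in X$.
\end{theorem*}

At the remaining points there is no universal bound. Miranda (see \cite[\S3]{EL}) obtained arbitrarily small values by blowing up the base locus of a pencil of plane curves with a highly singular member. His construction was carried over to blow-ups of other surfaces by Bauer \cite{Bau} and by Hanumanthu and Parameswaran \cite{HP}, and it yields every positive rational value \cite{BS}. These surfaces are far from minimal, and $|K_X^2|$ grows as the constant shrinks.

In the opposite direction, Szemberg \cite{Sze} proved that $\eps(L,x)\geq1/(1+|K_X^2|^{1/4})$ on every surface of Picard number one, and observed that Miranda's examples obey the same inequality. Allowing for the value $1/2$, which occurs on Enriques surfaces, he posed the following problem \cite[\S4]{Sze}.

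\begin{question*}[Szemberg]
Is there a minimal surface $X$ with an ample line bundle $L$ and a point $x$ such that
\[\eps(L,x)<\frac{1}{2+\sqrt[4]{|K_X^2|}}\ ?\]
\end{question*}

Our main result shows that there is, and that the failure of the bound can be as large as one likes.

\begin{introthm}\label{main}
For every integer $k\geq1$ there exist a minimal surface $X$ of Kodaira dimension one, an ample line bundle $L$ on $X$ and a point $x\in X$ such that
\[K_X^2=0\qquad\text{and}\qquad\eps(L,x)=\frac1k.\]
The surface $X$ is a semistable elliptic surface over $\P^1$ with a section.
\end{introthm}

Any $k\geq3$ answers the question. Passing to multiples of $L$ gives:

\begin{introcor}\label{values}
Every positive rational number is the Seshadri constant of an ample line bundle at a point of a minimal elliptic surface. In particular, Seshadri constants on minimal surfaces have no positive lower bound depending only on $K_X^2$.
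\end{introcor}

The Kodaira dimension here is the least possible, since $\eps(L,x)\geq1/2$ on minimal surfaces of Kodaira dimension at most zero (Proposition \ref{low}). Among elliptic surfaces, the phenomenon is not tied to any special fibration:

\begin{introthm}\label{all}
Let $Y\to B_1$ be an elliptic surface with nonconstant $j$-invariant, and let $\delta>0$. There is a finite cover $B\to B_1$ such that the relatively minimal model $X$ of $Y\times_{B_1}B$ is a minimal surface of Kodaira dimension one, and carries an ample line bundle $L$ with $\eps(L,x)<\delta$ for some $x\in X$.
\end{introthm}

The hypothesis on $j$ cannot be dropped (Remark \ref{product}).

As in Miranda's examples, the aim is a curve of high multiplicity on which some ample class has degree one. Minimality prevents us from creating such a curve by blowing up, and we pull it back from a K3 surface instead. Negative curves on a K3 surface are smooth, but they can be highly tangent to each other:

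\begin{introthm}\label{contact}
Let $S$ be the Kummer surface of a product of two elliptic curves. There are a semistable elliptic fibration $t:S\to\P^1$ and two components $A,R_0$ of a fiber, crossing at a point $p$, with the following property. For every $N\geq1$ there is a smooth rational curve $R\neq R_0$ on $S$ with
\[R\cdot A=1\qquad\text{and}\qquad(R\cdot R_0)_p\geq N.\]
\end{introthm}

A base change with a $k$-fold point over this fiber turns the tangency into a point of multiplicity $k$. If the base change also has a simple point over the same fiber, the copy of $A$ lying there meets the new curve exactly once, and this supplies the polarization.

Unbounded tangency on a fixed K3 surface is not new. Hashimoto and Takada \cite{HT} found it on a surface in $(\P^1)^3$, using commutators of automorphisms with a common fixed point, and Theorem \ref{contact} rests on the same principle. What we need in addition is that the curves be negative and lie in the stated position relative to a fibration. Translations preserving a rational curve on a K3 surface have been used for other purposes by Oguiso \cite{Ogu} and Dinh--Oguiso \cite{DO}.

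Our surfaces vary with $k$. We do not decide whether Seshadri constants can be arbitrarily small on a single surface; see \cite[\S3.6]{Open} for that problem and its relation to bounded negativity.

\subsection*{Outline}
Section \ref{negative} constructs ample classes of small degree on a negative curve and records the bound in Kodaira dimension at most zero. In Section \ref{kummer} we describe three elliptic fibrations on the Kummer surface, and in Section \ref{tangency} we use them to prove Theorem \ref{contact}. Section \ref{basechange} follows the resulting curves through a base change. Theorem \ref{main} and Corollary \ref{values} are proved in Section \ref{rational}, and Theorem \ref{all} in Section \ref{general}.

\section{Negative curves and Seshadri constants}\label{negative}

All surfaces are complex and projective, and they are smooth unless stated otherwise.

\subsection*{Polarizations of small degree}
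The first lemma is a form of Miranda's choice of polarization, with a negative curve in place of a fiber.

\begin{lemma}\label{ample}
Let $C\subset X$ be an irreducible curve with $C^2<0$, and let $\Theta$ be a divisor with $d:=\Theta\cdot C>0$. There is an ample line bundle $L$ such that for every $x\in C$,
\[\eps(L,x)\leq\frac{d}{\mult_xC},\]
with equality if $\mult_xC\geq d$.
\end{lemma}

\begin{proof}
Let $H$ be very ample, and put $\nu=-C^2$ and $h=H\cdot C$. Choose an integer $a>0$ so that $M=\Theta+a\nu H$ is very ample, and set $L=M+ahC$. Then
\[L\cdot C=d+a\nu h-ah\nu=d.\]
For any irreducible curve $C'\neq C$ and any $x\in C'$ we have
\[L\cdot C'\geq M\cdot C'\geq\mult_xC'.\]
Also $L^2=L\cdot M+ahd>0$, so $L$ is ample by the Nakai--Moishezon criterion. The two displayed formulas give the assertions about $\eps(L,x)$.
\end{proof}

\begin{lemma}\label{pullback}
Let $\pi:X\to S$ be a surjective morphism of surfaces. If $C\subset X$ is an irreducible curve whose image is a curve $R$ with $R^2<0$, then $C^2<0$.
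\end{lemma}

\begin{proof}
For $H$ ample on $S$, the class $P=(-R^2)H+(H\cdot R)R$ satisfies $P\cdot R=0$ and $P^2=(-R^2)P\cdot H>0$. Thus $C$ is orthogonal to the class $\pi^*P$ of positive square, and the Hodge index theorem applies.
\end{proof}

\subsection*{Kodaira dimension at most zero}
The following bound is well known. We include it only for comparison with Theorem \ref{main}.

\begin{prop}\label{low}
If $X$ is minimal of Kodaira dimension at most zero, then $\eps(L,x)\geq1/2$ for every ample $L$ and every $x\in X$.
\end{prop}

\begin{proof}
Let $C\ni x$ be irreducible, with $d=L\cdot C$ and $m=\mult_xC$. If $K_X$ is numerically trivial, adjunction and the Hodge index theorem give
\[m(m-1)\leq C^2+2\leq d^2+2,\]
whence $m\leq d+1\leq2d$.

The case of $\P^2$ is clear. Otherwise $X$ is a $\P^1$-bundle with fiber $F$. Its nef cone is spanned by $F$ and a class $M$ such that $M\cdot F=1$ and $2M$ is integral. Hence $L\equiv aM+bF$ with $a\geq1$ and $b\geq1/2$. If $C$ is a fiber then $m=1$. If not, then $d\geq\frac12F\cdot C\geq\frac12m$.
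\end{proof}

\section{Kummer surfaces of product type}\label{kummer}

Fix distinct numbers $a_1,\dots,a_4$ and distinct numbers $b_1,\dots,b_4$. Let $S$ be the minimal resolution of the double cover of $\P^1\times\P^1$ given by
\[w^2=\prod_{i=1}^4(y-a_i)\prod_{j=1}^4(z-b_j).\]
This is a K3 surface, and the Kummer surface of any product of two elliptic curves has this form.

Let $A_i$ and $B_j$ be the reduced strict transforms of the lines $y=a_i$ and $z=b_j$, and let $C_{ij}$ be the exceptional curve over $(a_i,b_j)$. These 24 curves are smooth and rational, of self-intersection $-2$. The curve $C_{ij}$ meets each of $A_i$ and $B_j$ transversally in one point, and there are no other intersections among them. The two lines pull back to $2A_i+\sum_jC_{ij}$ and $2B_j+\sum_iC_{ij}$.

\subsection*{A semistable fibration}
Consider the rational function
\[t=\frac{(y-a_1)(y-a_2)(z-b_1)(z-b_2)}{w}.\]

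\begin{lemma}\label{semistable}
The function $t$ defines an elliptic fibration $t:S\to\P^1$ with a section. Every fiber is reduced with at worst nodes, and the fiber over $0$ is the octagon
\[D_0=A_1+C_{11}+B_1+C_{21}+A_2+C_{22}+B_2+C_{12}.\]
\end{lemma}

\begin{proof}
From the pullbacks of the eight lines we find $\dv(t)=D_0-D_\infty$, where $D_\infty$ is the analogous octagon with indices $3,4$. The two octagons are disjoint, so $t$ is a morphism. Its fibers are connected because $D_0$ is connected and reduced, and they have arithmetic genus one by adjunction. Each of the eight curves $C_{ij}$ lying in neither octagon satisfies $C_{ij}\cdot D_0=1$. These curves are therefore sections, and $t$ has no critical point on them.

It remains to examine the complement of the 24 curves. There $S$ is \'etale over $\P^1\times\P^1$, and $t^2=r_1(y)r_2(z)$ with
\[r_1(y)=\frac{(y-a_1)(y-a_2)}{(y-a_3)(y-a_4)},\qquad r_2(z)=\frac{(z-b_1)(z-b_2)}{(z-b_3)(z-b_4)}.\]
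Both factors are finite and nonzero on this locus, so a critical point of $t$ is critical for both. A map $\P^1\to\P^1$ of degree two has only simple critical points. Hence the Hessian of $t$ is nondegenerate at each critical point, and the fiber has a node there.
\end{proof}

The fiber $D_0$ has type $I_8$, so the $j$-invariant of $t$ is nonconstant. For the rest of the paper we set
\[A=A_1,\qquad R_0=C_{11},\qquad p=A\cap R_0,\]
and we fix analytic coordinates $(\xi,\eta)$ at $p$ with
\begin{equation}\label{coords}
t=\xi\eta,\qquad A=\{\xi=0\},\qquad R_0=\{\eta=0\}.
\end{equation}

\subsection*{Two translations}
For $j=1,2$ put
\[F_j=3A_1+\sum_{l\neq j}(2C_{1l}+B_l).\]
This is a configuration of Kodaira type $IV^*$. It has degree zero on each of its components, so it is nef with $F_j^2=0$. Directly from the incidences,
\begin{equation}\label{numbers}
F_j\cdot C_{24}=F_j\cdot C_{34}=1,\qquad F_1\cdot R_0=3,\qquad F_1\cdot F_2=6.
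\end{equation}
On a K3 surface, a nonzero nef class of square zero is a multiple of the fiber class of an elliptic fibration \cite[Ch.~2, Prop.~3.10]{Huy}. By \eqref{numbers}, $F_j$ is itself a fiber of such a fibration, and $C_{24}$ and $C_{34}$ are sections.

\begin{lemma}\label{translations}
For $j=1,2$ there is an automorphism $g_j$ of $S$ with the following properties.
\begin{enumerate}
\item It fixes $A$ pointwise.
\item The endomorphism $T_j=(g_j)_*-1$ of $\NS(S)_\Q$ is nilpotent, and there is a constant $c_j\neq0$ with
\[T_j^2\alpha=c_j(\alpha\cdot F_j)F_j\qquad\text{for all }\alpha\in\NS(S)_\Q.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_j$. Take $C_{24}$ as the zero section of the fibration $|F|$, and let $\tau\in\Aut(S)$ be translation by $C_{34}$. By Kodaira's theory \cite{Kod}, the smooth locus of the fiber $F$ is a group isomorphic to $\C\times\Z/3$, on which $\tau$ acts by translation. The two sections meet $F$ at different points of the same component $B_4$. So $\tau$ translates by a nonzero element of the identity component $\C$.

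It follows that $\tau$ preserves each $B_l$ with $l\neq j$, and therefore every component of $F$. It fixes the three points $A\cap C_{1l}$ with $l\neq j$, hence all of $A\cong\P^1$. It also follows that no positive power of $\tau$ preserves $C_{24}$.

The lattice $F^\perp/\Z F$ is negative definite, so some positive power $g_j$ of $\tau$ acts trivially on it. Working over $\Q$ and writing $T=T_j$, we then have
\[T(\NS(S)_\Q)\subset F^\perp,\qquad T(F^\perp)\subset\Q F,\qquad TF=0.\]
Thus $T$ is nilpotent and $T^2$ vanishes on $F^\perp$.

Let $\sigma$ be the class of $C_{24}$ and put $\omega=T\sigma\in F^\perp$. Distinct negative curves have distinct classes, so $\omega\neq0$. The identity $(\sigma+\omega)^2=\sigma^2$ then shows that $\omega\notin\Q F$, and hence $\omega^2<0$. Write $T\omega=cF$. Since $g_j$ is an isometry,
\[\omega\cdot\sigma=(\omega+cF)\cdot(\sigma+\omega)=\omega\cdot\sigma+\omega^2+c.\]
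So $T^2\sigma=cF$ with $c=-\omega^2\neq0$. As $\alpha-(\alpha\cdot F)\sigma\in F^\perp$ for every $\alpha$, the formula follows.
\end{proof}

\section{Curves with high order of contact}\label{tangency}

Let $\Gamma\subset\Aut(S)$ be the group generated by $g_1$ and $g_2$. It fixes $A$ pointwise, so it acts on the local ring $(\O_p,\m)$ of $S$ at $p$. Denote by $\Gamma(N)$ the kernel of its action on $\O_p/\m^N$.

\begin{lemma}\label{solvable}
The group $\Gamma/\Gamma(N)$ is solvable.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ we have $g^*\xi\in(\xi)$ and $g^*\eta\in\m$. Order the monomials in $\xi,\eta$ first by total degree and then by the exponent of $\xi$. Then $g^*$ sends each monomial to a combination of itself and later monomials. So $\Gamma$ acts on $\O_p/\m^N$ by triangular matrices.
\end{proof}

\begin{prop}\label{moves}
For every $N$ there is $g\in\Gamma(N)$ with $g(R_0)\neq R_0$.
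\end{prop}

\begin{proof}
Suppose that $\Gamma(N)$ preserves $R_0$, and let $W\subset\NS(S)_\C$ be the span of the $\Gamma$-orbit of the class of $R_0$. Since $\Gamma(N)$ is normal, it acts trivially on $W$. By Lemma \ref{solvable} the image of $\Gamma$ in $\GL(W)$ is solvable, and so is its Zariski closure $G$.

The images of $g_1$ and $g_2$ are unipotent, so they lie in the identity component of $G$. By the Lie--Kolchin theorem they are simultaneously triangular. Hence $T_1$ and $T_2$ are strictly triangular in a common basis of $W$, and $T_1^2T_2^2$ is nilpotent on $W$.

On the other hand, Lemma \ref{translations} and \eqref{numbers} give $T_1^2R_0=3c_1F_1$, so that $F_1\in W$, and
\[T_1^2T_2^2F_1=6c_2\,T_1^2F_2=36c_1c_2F_1.\]
As $c_1c_2\neq0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
Take $g$ as in Proposition \ref{moves} and put $R=g(R_0)$. Since $g(A)=A$, we have $R\cdot A=R_0\cdot A=1$. The number $(R\cdot R_0)_p$ is the order of vanishing of $g^*\eta|_{R_0}$ at $p$. It is at least $N$, because $g^*\eta-\eta\in\m^N$ and $\eta$ vanishes on $R_0$.
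\end{proof}

\section{Base change}\label{basechange}

In this section $R$ is any curve as in Theorem \ref{contact}, and $n=(R\cdot R_0)_p$. We have $R^2=-2$. The curve $R$ passes through $p$ and differs from both fiber components through $p$, so $t|_R$ is nonconstant. It is transverse to $A$, so in the coordinates \eqref{coords} it has an equation
\begin{equation}\label{graph}
\eta=\xi^nh(\xi),\qquad h(0)\neq0.
\end{equation}

\subsection*{Local models}
Let $\gamma:B\to\P^1$ be a finite morphism of degree at least two from a smooth irreducible projective curve. By Lemma \ref{semistable}, the surface $S\times_{\P^1}B$ is singular only at the nodes of fibers over ramification points of $\gamma$. Over a point of ramification index $e$ it has the local equation $\xi\eta=s^e$, a rational double point of type $A_{e-1}$. Let $S_B$ be the minimal resolution, with projections
\[\pi:S_B\to S,\qquad f:S_B\to B.\]

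\begin{lemma}\label{minimal}
The map $f$ is a semistable elliptic fibration with a section. The surface $S_B$ is minimal of Kodaira dimension one, and $K_{S_B}^2=0$.
\end{lemma}

\begin{proof}
The resolution replaces each singular point by a reduced chain of $(-2)$-curves in the fiber, so $f$ is semistable. A section of $t$ pulls back to a section of $f$. The relative dualizing sheaf commutes with base change, and the resolution is crepant. Since $K_S$ is trivial,
\[K_{S_B}\sim\pi^*(K_S-t^*K_{\P^1})+f^*K_B\sim f^*\Ram(\gamma).\]
The ramification divisor $\Ram(\gamma)$ is effective and nonzero. Thus $K_{S_B}$ is nef, of square zero and of Iitaka dimension one.
\end{proof}

Let $R_B\subset S_B$ be the reduced union of the curves that map onto $R$. It is birational to $R\times_{\P^1}B$, and has total degree $\deg\gamma$ over $R$. By Lemma \ref{pullback}, each of its components has negative self-intersection.

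\begin{lemma}\label{multiplicity}
Suppose $\gamma$ has ramification index $e$ at a point over $t=0$, and $n\geq2e-1$. Then $R_B$ has a point of multiplicity exactly $e$.
\end{lemma}

\begin{proof}
Choose a local coordinate $s$ on $B$ with $t=s^e$. The minimal resolution of $\xi\eta=s^e$ has a standard chart with coordinates $(u,v)$ in which
\[\xi=u,\qquad s=uv,\qquad\eta=u^{e-1}v^e.\]
In this chart equation \eqref{graph} becomes
\[u^{e-1}\bigl(v^e-u^{n-e+1}h(u)\bigr)=0.\]
The first factor is supported in a fiber of $f$. The second is not divisible by $u$ or $v$, and it has $e$ distinct roots in $v$ for each small $u\neq0$. It is therefore a reduced equation for $R_B$. Its multiplicity at the origin is $\min(e,n-e+1)=e$.
\end{proof}

\subsection*{Irreducibility}
For $k\geq1$ and $\lambda\in\C^*$, define a cover of degree $k+1$ by
\[\beta:\P^1_s\to\P^1,\qquad\beta(s)=\lambda s^k(s-1).\]
Its fiber over $0$ consists of the $k$-fold point $s=0$ and the simple point $s=1$.

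\begin{lemma}\label{irreducible}
For all but finitely many $\lambda$, the curve $R\times_{\P^1}\P^1_s$ is irreducible.
\end{lemma}

\begin{proof}
Outside $0$ and $\infty$, the cover $\beta$ has the single branch point $q=\beta(k/(k+1))$, and the local monodromy there is a transposition. The monodromy group of $\beta$ is transitive on $k+1$ letters. It contains an element, the monodromy around $0$, that fixes one letter and permutes the others cyclically. So it is doubly transitive, and the conjugates of a loop around $q$ give all transpositions.

The point $q$ is a fixed nonzero multiple of $\lambda$. Choose $\lambda$ so that $q$ is not a branch point of $t|_R$. Let $U\subset\P^1$ be the complement of the branch points of $\beta$ and $t|_R$, and let $R^\circ$ be its preimage in $R$. Every conjugate of a loop around $q$ has trivial monodromy on $R^\circ$, so it lies in the subgroup $\pi_1(R^\circ)\subset\pi_1(U)$. Hence $\pi_1(R^\circ)$ acts transitively on the fiber of $\beta$, and the fiber product is irreducible over $R^\circ$. Being flat over $R$, it is irreducible.
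\end{proof}

\section{Small Seshadri constants: rational base}\label{rational}

Fix $k\geq1$, a curve $R$ as in Theorem \ref{contact}, and $\lambda$ as in Lemma \ref{irreducible}. Let $X$ be the surface $S_B$ associated with $\gamma=\beta$, and let $C\subset X$ be the curve $R_B$. Since $\beta$ is \'etale at $s=1$, the projection $X\to S$ identifies an analytic neighborhood of the fiber over $s=1$ with a neighborhood of $D_0$. Let $\Theta$ be the component of that fiber corresponding to $A$.

\begin{prop}\label{curve}
The curve $C$ is irreducible, $C^2<0$, and $\Theta\cdot C=1$. If $(R\cdot R_0)_p\geq2k-1$, then $C$ has a point of multiplicity $k$.
\end{prop}

\begin{proof}
The first two statements are Lemmas \ref{irreducible} and \ref{pullback}. Near the fiber over $s=1$ the curve $C$ is identified with $R$, so $\Theta\cdot C=A\cdot R=1$. The last statement is Lemma \ref{multiplicity}, applied at $s=0$.
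\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{values}]
Apply Theorem \ref{contact} with $N=2k-1$, and construct $X$, $C$ and $\Theta$ as above. By Lemma \ref{minimal}, $X$ is a minimal semistable elliptic surface over $\P^1$ with a section, of Kodaira dimension one and with $K_X^2=0$. Let $x\in C$ be a point of multiplicity $k$. Lemma \ref{ample} with $d=1$ gives an ample line bundle $L$ with $\eps(L,x)=1/k$. For every integer $a\geq1$ we then have $\eps(L^{\otimes a},x)=a/k$.
\end{proof}

\begin{remark}
The degree of the Hodge bundle is multiplicative under semistable base change, so $\chi(\O_X)=2(k+1)$. The examples thus have unbounded Euler characteristic.
\end{remark}

\section{Small Seshadri constants: arbitrary fibrations}\label{general}

Any two non-isotrivial elliptic surfaces have a common base change. The degree of that base change does not depend on $k$, so it costs only a bounded factor in the construction above.

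\begin{proof}[Proof of Theorem \ref{all}]
The $j$-invariants of $Y\to B_1$ and of $t:S\to\P^1$ are finite maps to the $j$-line. Over the function field of a component of their fiber product, the two generic fibers have the same $j$-invariant, so they become isomorphic over a finite extension. We obtain a smooth projective curve $B_0$, with finite maps to $B_1$ and to $\P^1$, over which $Y$ and $S$ have isomorphic generic fibers. Let $m$ be the degree of $B_0\to\P^1$.

Choose $k>m/\delta$. Apply Theorem \ref{contact} with $N=2mk-1$, and let $X'$, $C$ and $\Theta$ be the surface and curves of Section \ref{rational} for this $k$ and $R$. Let $B$ be the normalization of a component of $B_0\times_{\P^1}\P^1_s$. The map $B\to\P^1_s$ has degree $m'\leq m$. Put $X=S_B$.

By Lemma \ref{minimal}, $X$ is minimal of Kodaira dimension one. By the uniqueness of relatively minimal models, it is the relatively minimal model of $Y\times_{B_1}B$. Since $X'\to\P^1_s$ is semistable and relatively minimal, the minimal resolution of $X'\times_{\P^1_s}B$ is also relatively minimal, so it too equals $X$. We therefore have a morphism $\rho:X\to X'$ over $S$.

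Let $C_1,\dots,C_r$ be the components of $R_B$. As $C$ is the only irreducible curve on $X'$ that maps onto $R$, each $C_i$ maps onto $C$, with some degree $d_i\geq1$. Comparing degrees over $R$ gives $\sum_id_i=m'$. By the projection formula and Proposition \ref{curve},
\[\rho^*\Theta\cdot C_i=d_i.\]

A point of $B$ over $s=0$ has ramification index $e$ over $t=0$, where $k\leq e\leq mk$. By Lemma \ref{multiplicity} and the choice of $N$, there is a point $x\in X$ with $\sum_i\mult_xC_i=e$. Hence some component $C_i$ through $x$ satisfies
\[\frac{d_i}{\mult_xC_i}\leq\frac{m'}{e}\leq\frac mk<\delta.\]
Since $C_i^2<0$, Lemma \ref{ample} applied to $C_i$ and $\rho^*\Theta$ gives an ample line bundle $L$ with $\eps(L,x)<\delta$.
\end{proof}

\begin{remark}\label{product}
Theorem \ref{all} fails for a constant fibration $E\times B_1$, all of whose base changes have the form $E\times B$. Translations by $E$ preserve numerical classes, so $\eps(L,x)$ is constant along each fiber. The theorem of Ein and Lazarsfeld then gives $\eps(L,x)\geq1$ at every point.
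\end{remark}

\end{document}
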